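\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\title{Rational Expectations under General Loss:\\ Characterizations and Tests from Unmatched Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Haultfoeuille, Gaillac and Maurel characterize the distributions of beliefs and outcomes that are compatible with rational expectations when respondents report means. We let reports minimize an arbitrary convex loss of the forecast error, and we determine the smallest share of respondents who must be non-rational. Their theorem is the case of quadratic loss and a zero share. For every loss, the share is the sum of the values of two one-sided problems. An explicit recursion solves these problems exactly when the loss satisfies a three-point inequality, which covers means, quantiles and Huber means. We also determine when a short list of moment inequalities can describe the null hypothesis. On supports with $n$ points, $4n$ inequalities suffice for the quadratic, linex and lin-lin losses, while every other convex loss requires exponentially many. The characterization yields a consistent test whose level is controlled in finite samples.
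\end{abstract}

\section{Introduction}

Expectations and realizations are often recorded in separate datasets, so that only their marginal distributions are known. D'Haultfoeuille, Gaillac and Maurel (2021, hereafter DGM) show what rational expectations (RE) imply for such data. By their Theorem~1, which rests on Strassen (1965), an integrable belief $\psi$ and an integrable outcome $Y$ are compatible with RE if and only if
\begin{equation}\label{eq:dgm}
\E[\psi]=\E[Y]\quad\text{and}\quad \E[(y-\psi)^+]\le \E[(y-Y)^+]\ \text{ for all } y\in\R .
\end{equation}
This result takes the reported belief to be a mean, an assumption that DGM acknowledge to be restrictive. A rational respondent may instead report a median, discount extreme outcomes, or treat the two signs of an error differently (Elliott, Komunjer and Timmermann, 2005; Engelberg, Manski and Williams, 2009). Nor does a violation of \eqref{eq:dgm} tell us how many respondents are responsible for it.

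This paper addresses both points. We allow any convex loss of the forecast error, and consider the smallest share of over-optimistic respondents and the smallest share of over-pessimistic ones that the data allow. A single model attains both minima. Their sum is therefore the sharp lower bound on the share of non-rational respondents, and RE can be rationalized exactly when it is zero.

We then compute the two shares. Beliefs are processed from the lowest to the highest, and each receives the lowest remaining block of outcomes that justifies it. We give a necessary and sufficient condition on the loss for this recursion to be exact. It holds for quantile losses and whenever the second derivative of the loss is log-concave.

One would prefer to have, for every loss, a list of moment inequalities as short as \eqref{eq:dgm}. We prove that this is impossible and identify all the exceptions, with no smoothness assumption. They are the three textbook losses: quadratic, linex and lin-lin. Testing remains simple despite this, because the one-sided problems are monotone in the two distributions.

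Several earlier results are close to ours. For quantiles, the compatible distributions are known from Yang and Zentefis (2024) and Kolotilin and Wolitzky (2024); see also Beno\^it and Dubra (2011). For finite decision problems, Doval, Eilat, Liu and Zhou (2024) give a support-function characterization, which they reduce to explicit inequalities for small state spaces and special utilities. Kolotilin, Corrao and Wolitzky (2025) develop duality for persuasion with general first-order conditions, and use three-point conditions to obtain nested optimal signals. Our recursion is a one-sided, nonlinear version of the left-curtain construction of Beiglb\"ock and Juillet (2016), and our condition is a comparison of risk aversion in the spirit of Pratt (1964). For means, C\^ot\'e, Hu and Wang (2026) remove integrability from Strassen's theorem on the line, and Kim and Ruan (2021) give dual formulas for transport distances to the convex order. To our knowledge, the additivity of the two shares, the recursion beyond means and quantiles, and the classification of losses are new.

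Section~\ref{sec:char} contains the characterizations and Section~\ref{sec:test} the test. Section~\ref{sec:concl} concludes, and all proofs are in the appendix.

\section{Set-up and characterizations}\label{sec:char}

\subsection{Set-up}

We know the distributions $F_Y$ and $F_\psi$ of a real outcome and a real belief, with left-continuous quantile functions $Q_Y$ and $Q_\psi$. A respondent who reports $a$ incurs the loss $L(Y-a)$. We write $v$ and $v_-$ for the right and left derivatives of $L$.

\begin{assumption}\label{hyp:1}
(i) $L:\R\to\R$ is convex, $L(0)=0$ and $L(t)>0$ for $t\neq0$. (ii) $\E|v(Y-a)|<\infty$ for all $a\in\R$.
\end{assumption}

Thus $v$ is nondecreasing, right-continuous, negative on $(-\infty,0)$ and positive on $(0,\infty)$. Part (ii) is automatic if $L$ is Lipschitz, and nothing is required of $\psi$. Three families play a special role. Up to a positive factor, they are
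\[
\text{quadratic: } t^2,\qquad \text{linex: } e^{\beta t}-\beta t-1,\qquad \text{lin-lin: } \tau t^++(1-\tau)(-t)^+,
\]
with $\beta\ne0$ and $\tau\in(0,1)$. The last one elicits the $\tau$-quantile.

A \emph{model} is a triple $(Y',\psi',\I')$ in which $Y'\sim Y$, $\psi'\sim\psi$, and $\psi'$ is measurable with respect to the $\sigma$-algebra $\I'$. The optimal forecasts are the minimizers of $a\mapsto\E[L(Y'-a)-L(Y')\mid\I']$. The report is above all of them, or below all of them, on the respective events
\[
O_+=\{\E[v(Y'-\psi')\mid\I']<0\},\qquad O_-=\{\E[v_-(Y'-\psi')\mid\I']>0\}.
\]
These conditional expectations are well defined, since the variables are integrable on each event $\{|\psi'|\le r\}$. The events $O_+$ and $O_-$ are disjoint, and outside them the report is optimal. The null hypothesis is
\[
\mathrm H_0(L):\quad\text{some model satisfies } \PP(O_+\cup O_-)=0 .
\]
Under quadratic loss this is the hypothesis of DGM. We also define
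\[
s_+=\inf\PP(O_+),\qquad s_-=\inf\PP(O_-),
\]
each infimum being taken separately over all models. Replacing $Y$, $\psi$ and $L(t)$ by $-Y$, $-\psi$ and $L(-t)$ exchanges $s_+$ and $s_-$. We call this operation \emph{reflection}.

\subsection{Equivalences}

\subsubsection{Main equivalence}

Let $\Pi$ be the set of joint laws of $(U,Y)$ with $U$ uniform on $(0,1)$ and $Y\sim F_Y$. We think of $U$ as the rank of the belief. Call $m\in[0,1]$ \emph{attainable} if, under some $\pi\in\Pi$,
\begin{equation}\label{eq:att}
\E[v(Y-Q_\psi(U))\mid U]\ge0\quad\text{a.s. on }\{U<m\}.
\end{equation}
Our first step is to show that over-optimism can always be attributed to the highest beliefs.

\begin{lemma}\label{lem:rank}
Under Assumption \ref{hyp:1}, the set of attainable levels is $[0,1-s_+]$.
\end{lemma}

For $N\ge2$, consider $N-1$ groups of mass $1/N$, where group $i$ holds the belief $a_i=Q_\psi(i/N)$. An \emph{allocation} to the first $k$ groups is a family of measurable functions $h_1,\dots,h_k:(0,1)\to[0,1]$ such that
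\begin{equation}\label{eq:alloc}
\sum_{i\le k}h_i\le1,\qquad \int_0^1h_i=\frac1N,\qquad \int_0^1 v(Q_Y(x)-a_i)\,h_i(x)\,dx\ge0\quad(i\le k).
\end{equation}
Let $k_N^+\in\{0,\dots,N-1\}$ be the largest $k$ for which an allocation exists, and define $k_N^-$ by reflection.

\begin{theorem}\label{th:main}
Under Assumption \ref{hyp:1}, there is a model in which both $\PP(O_+)=s_+$ and $\PP(O_-)=s_-$. Hence the smallest share of non-rational respondents compatible with $F_Y$ and $F_\psi$ is $s_++s_-$. Moreover, for every $N\ge2$,
\begin{equation}\label{eq:sandwich}
\frac{k_N^\pm}{N}\le 1-s_\pm<\frac{k_N^\pm+2}{N},
\end{equation}
and the three conditions below are equivalent:
\begin{enumerate}
\item[(i)] $\mathrm H_0(L)$;
\item[(ii)] $s_+=s_-=0$;
\item[(iii)] $k_N^+=k_N^-=N-1$ for all $N\ge2$.
\end{enumerate}
\end{theorem}

In particular, if one model has no over-optimists and another has no over-pessimists, then a third has neither. For the three classical losses the shares have closed forms. We state them for $s_+$; reflection gives $s_-$.

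\begin{proposition}\label{prop:closed}
Let Assumption \ref{hyp:1} hold.
\begin{enumerate}
\item[(i)] Under quadratic loss, $s_+$ is the smallest $s\in[0,1]$ such that
\begin{equation}\label{eq:trim}
\int_0^{1-s}(Q_\psi(u)-y)^+du\le\E[(Y-y)^+]\quad\text{for all }y\in\R .
\end{equation}
\item[(ii)] Under linex loss, the same holds with $e^{\beta\psi}/\beta$ and $e^{\beta Y}/\beta$ in place of $\psi$ and $Y$.
\item[(iii)] Under lin-lin loss, $s_+=\sup_y\big[\PP(\psi\ge y)-\PP(Y\ge y)/(1-\tau)\big]^+$.
\end{enumerate}
\end{proposition}

With $s=0$, \eqref{eq:trim} and its reflection are together equivalent to \eqref{eq:dgm}. So Theorem~\ref{th:main} contains Theorem~1 of DGM, and it says more even for means. When \eqref{eq:dgm} fails, the minimal non-rational share is the total mass that must be trimmed from the top and from the bottom of the beliefs to restore each one-sided family of inequalities.

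\subsubsection{An explicit recursion}

Set $G_0=Q_Y$. At step $i=1,\dots,N-1$, compute
\begin{equation}\label{eq:rec}
t_i=\min\Big\{t\in\Big[0,1-\frac iN\Big]:\ \int_t^{t+1/N}v(G_{i-1}(x)-a_i)\,dx\ge0\Big\},
\end{equation}
and stop if the set is empty. Otherwise delete the block just used: for $0<x<1-i/N$, put $G_i(x)=G_{i-1}(x)$ if $x\le t_i$, and $G_i(x)=G_{i-1}(x+1/N)$ if $x>t_i$. The integral in \eqref{eq:rec} is continuous and nondecreasing in $t$, so each step is a one-dimensional search.

\begin{assumption}\label{hyp:2}
Let $a<b$ and $y_1<y_2<y_3$, with $y_1<a\le y_3$. Then $u_j=v(y_j-a)$ and $w_j=v(y_j-b)$ satisfy
\begin{equation}\label{eq:three}
(u_3-u_2)(w_2-w_1)\le(u_2-u_1)(w_3-w_2).
\end{equation}
\end{assumption}

\begin{theorem}\label{th:rec}
Let $L$ satisfy Assumption \ref{hyp:1}(i). The next two statements are equivalent:
\begin{enumerate}
\item[(i)] Assumption \ref{hyp:2} holds;
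\item[(ii)] for all $N$, all $F_\psi$ and all $F_Y$ satisfying Assumption \ref{hyp:1}(ii), the recursion completes exactly $k_N^+$ steps.
\end{enumerate}
They hold for $L$ and for its reflection if $L$ is lin-lin, or if $v(t)=\int_0^t\ell$ for a nonnegative log-concave function $\ell$.
\end{theorem}

For such losses, $\mathrm H_0(L)$ holds if and only if neither the recursion nor its reflection ever stops early, and one run gives the corresponding share to within $2/N$. Besides the three classical families, the theorem covers the log-cosh loss and the Huber losses $v(t)=\max(-c_1,\min(t,c_2))$, $c_1,c_2>0$, which interpolate between quantiles and the mean.

For intuition, read $v(\cdot-a)$ as a utility function attached to the belief $a$. Inequality \eqref{eq:three} says that lower beliefs are more risk averse. Giving the lowest belief a block of adjacent outcomes leaves riskier outcomes to the others, who do not mind them.

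Assumption \ref{hyp:2} does exclude some losses of interest. For the asymmetric quadratic loss, $v(t)=c\,t^+-(-t)^+$, take $a=0$ and $b=1$. Then \eqref{eq:three} fails at $(-1,0,1)$ if $c>1$, and at $(-1,1,2)$ if $c<1$. Theorem~\ref{th:main} still applies, but \eqref{eq:alloc} must be solved as a linear program.

\subsubsection{The number of moment inequalities}

Let $A,S\subset\R$ be finite. The pairs of distributions on $A$ and $S$ that satisfy $\mathrm H_0(L)$ form a polytope. Moment conditions are linear in these distributions. Hence any system of moment equalities and inequalities that characterizes $\mathrm H_0(L)$ has at least one inequality per facet, whichever moment functions it uses. Let $M_L(n)$ be the largest number of facets over all $A$ and $S$ with at most $n$ points each.

\begin{theorem}\label{th:dich}
Let $L$ satisfy Assumption \ref{hyp:1}(i).
\begin{enumerate}
\item[(i)] If $L$ is quadratic, linex or lin-lin, then $M_L(n)\le4n$ for all $n$.
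\item[(ii)] For every other $L$, $M_L(n)\ge2^{\lfloor n/2\rfloor-1}$ for all $n\ge4$.
\end{enumerate}
\end{theorem}

There is no intermediate growth rate. A characterization with a bounded number of inequalities per threshold, like \eqref{eq:dgm}, exists for these three families only. For Huber losses, the recursion thus checks exponentially many inequalities without listing them.

\subsubsection{Other extensions}

One may wish to count only large mistakes. For $\delta\ge0$, the smallest share of reports at distance more than $\delta$ from every optimal forecast is the sum of $s_+$ computed for $\psi-\delta$ and $s_-$ computed for $\psi+\delta$. The proof of Theorem~\ref{th:main} applies unchanged with $v(\cdot+\delta)$ and $v_-(\cdot-\delta)$, because the only relation it uses between $v$ and $v_-$ is $v_-\le v$. Also, if a discrete covariate is observed in both datasets and known to respondents, the results apply within each cell, and the minimal share is the average of the cell shares.

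\section{Statistical tests}\label{sec:test}

We observe $n$ i.i.d.\ draws from $F_Y$ and $N\ge2$ i.i.d.\ draws from $F_\psi$. The two samples may depend on each other in any way. Let $\widehat Q_Y$ and $\widehat Q_\psi$ be the empirical quantile functions.

\begin{assumption}\label{hyp:3}
Either $Y$ lies in a known compact interval with upper endpoint $\bar y$, or $L$ is Lipschitz. In the second case we set $\bar y=+\infty$ and $v(+\infty)=\sup v$.
\end{assumption}

Fix $\alpha\in(0,1)$ and let $\delta_j=\sqrt{\ln(4/\alpha)/(2j)}$. The test is computed as follows.
\begin{enumerate}
\item Put $\overline Q(x)=\widehat Q_Y(x+\delta_n)$ if $x+\delta_n\le1$, and $\overline Q(x)=\bar y$ otherwise.
\item Let $\widehat k$ be the value of $k_N^+$ with $(\overline Q,\widehat Q_\psi)$ in place of $(Q_Y,Q_\psi)$. Under Assumption~\ref{hyp:2}, it is given by the recursion. Set $\widehat s_+=[1-\delta_N-(\widehat k+2)/N]^+$.
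\item Obtain $\widehat s_-$ by reflection, and reject $\mathrm H_0(L)$ if $\widehat s_++\widehat s_->0$.
\end{enumerate}

\begin{theorem}\label{th:test}
Let Assumptions \ref{hyp:1} and \ref{hyp:3} hold.
\begin{enumerate}
\item[(i)] For all $n$ and $N$, $\PP(\widehat s_+\le s_+\text{ and }\widehat s_-\le s_-)\ge1-\alpha$.
\item[(ii)] Almost surely, $\liminf\widehat s_\pm\ge s_\pm$ as $n,N\to\infty$.
\end{enumerate}
\end{theorem}

The test therefore has level at most $\alpha$ at every sample size, and by Theorem~\ref{th:main} it is consistent against every fixed alternative. In addition, $\widehat s_++\widehat s_-$ is a lower confidence bound for the non-rational share. Theorem~2 of DGM is asymptotic and requires bounded variables, whereas for Lipschitz losses Theorem~\ref{th:test} places no restriction on the distributions. On the other hand, their test accommodates continuous covariates, and ours, being based on confidence bands, may be quite conservative.

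\section{Conclusion}\label{sec:concl}

For any convex loss of the forecast error, unmatched data on beliefs and outcomes yield a sharp lower bound on the share of non-rational respondents, and RE can be rationalized when this bound is zero. The short list of inequalities available for means has a counterpart only for linex and lin-lin losses. For a wider class, which we have characterized, a recursion takes its place. We have not found a comparable recursion for the asymmetric quadratic loss, and we have not examined the power of the test in samples of realistic size.

\begin{thebibliography}{99}\small
\bibitem{BJ} Beiglb\"ock, M. and Juillet, N. (2016). On a problem of optimal transport under marginal martingale constraints. \emph{Annals of Probability} 44.
\bibitem{BD} Beno\^it, J.-P. and Dubra, J. (2011). Apparent overconfidence. \emph{Econometrica} 79.
\bibitem{CHW} C\^ot\'e, B., Hu, L. and Wang, R. (2026). Martingale representations without finite or well-defined mean. arXiv:2611.10878.
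\bibitem{DGM} D'Haultfoeuille, X., Gaillac, C. and Maurel, A. (2021). Rationalizing rational expectations: characterizations and tests. \emph{Quantitative Economics} 12. arXiv:2003.11537.
\bibitem{DELZ} Doval, L., Eilat, R., Liu, T. and Zhou, Y. (2024). Revealed information. Working paper.
\bibitem{EKT} Elliott, G., Komunjer, I. and Timmermann, A. (2005). Estimation and testing of forecast rationality under flexible loss. \emph{Review of Economic Studies} 72.
\bibitem{EMW} Engelberg, J., Manski, C. and Williams, J. (2009). Comparing the point predictions and subjective probability distributions of professional forecasters. \emph{Journal of Business \& Economic Statistics} 27.
\bibitem{Fan} Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39.
\bibitem{KR} Kim, Y.-H. and Ruan, Y. L. (2021). Backward and forward Wasserstein projections in stochastic order. arXiv:2110.04822.
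\bibitem{KCW} Kolotilin, A., Corrao, R. and Wolitzky, A. (2025). Persuasion and matching: optimal productive transport. \emph{Journal of Political Economy} 133.
\bibitem{KW} Kolotilin, A. and Wolitzky, A. (2024). Distributions of posterior quantiles via matching. \emph{Theoretical Economics} 19.
\bibitem{Mas} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18.
\bibitem{Pra} Pratt, J. (1964). Risk aversion in the small and in the large. \emph{Econometrica} 32.
\bibitem{Saks} Saks, S. (1937). \emph{Theory of the Integral}, 2nd edition.
\bibitem{Str} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.
\bibitem{YZ} Yang, K. H. and Zentefis, A. (2024). Monotone function intervals: theory and applications. \emph{American Economic Review} 114.
\end{thebibliography}

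\appendix
\section{Proofs}

\subsection{Notation and preliminaries}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] A measure $\rho\le F_Y$ of mass $b$ is stochastically smaller than the \emph{top part} of mass $b$, that is, the image of Lebesgue measure on $(1-b,1)$ under $Q_Y$. Hence some Markov kernel that only moves points upward carries $\rho$ to this part. The symmetric statement holds for the bottom part.
\item[(F2)] (Fan, 1953.) Let $\Pi$ be compact and convex and let $\mathcal Q$ be convex. If $\Phi:\Pi\times\mathcal Q\to\R$ is affine in each argument and upper semicontinuous in the first, then $\max_\pi\inf_q\Phi=\inf_q\max_\pi\Phi$.
\item[(F3)] (Strassen, 1965, in quantile form.) If $Z$ and $Z'$ are integrable and $\int_t^1Q_Z\le\int_t^1Q_{Z'}$ for all $t\in(0,1)$, they admit a coupling with $\E[Z'\mid Z]\ge Z$.
\item[(F4)] (Saks, 1937, Chapter IV.) A nondecreasing function has a finite derivative Lebesgue-a.e. It has derivative $+\infty$ almost everywhere with respect to the singular continuous part of its Stieltjes measure.
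\item[(F5)] (Massart, 1990.) The empirical cdf of $j$ i.i.d.\ draws from $F$ satisfies $\PP(\sup|\widehat F-F|>\delta)\le2e^{-2j\delta^2}$.
\end{enumerate}

\begin{lemma}\label{lem:usc}
Let $(U_r,Y_r)\to(U,Y)$ in law, with $U_r$ uniform on $(0,1)$. Let $Q_r$ be quantile functions converging to $Q_\psi$ at its continuity points, and let $q\ge0$ be continuous with compact support in $(0,1)$. If the variables $q(U_r)v(Y_r-Q_r(U_r))$ are uniformly integrable, then
\[
\limsup_r\E[q(U_r)v(Y_r-Q_r(U_r))]\le\E[q(U)v(Y-Q_\psi(U))].
\]
The same is true with $-v_-$ in place of $v$. Uniform integrability holds if $Y_r\sim Y$ for all $r$, if the $Y_r$ are uniformly bounded, or if $v$ is bounded.
\end{lemma}

\noindent\emph{Proof.} By Skorokhod's representation we may assume almost sure convergence. Then $Q_r(U_r)\to Q_\psi(U)$ a.s. Both $v$ and $-v_-$ are upper semicontinuous, so Fatou's lemma gives the inequality. On the support of $q$, the $|Q_r|$ are smaller than some constant $c$. The integrands are thus bounded by a multiple of $|v(Y_r-c)|+|v(Y_r+c)|$, which proves the last claim. \hfill$\square$

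\begin{lemma}\label{lem:groups}
The level $k_N^+/N$ is attainable, and every attainable level is smaller than $(k_N^++2)/N$.
\end{lemma}

\noindent\emph{Proof.} Take an allocation to $k$ groups. If $U\in((i-1)/N,i/N)$ with $i\le k$, draw $X$ with density $Nh_i$. Otherwise draw it with density proportional to $1-\sum_ih_i$. Then $X$ is uniform. Since $Q_\psi(U)\le a_i$ on the $i$th interval, $Y=Q_Y(X)$ satisfies \eqref{eq:att} with $m=k/N$.

Conversely, let $m\ge(k+1)/N$ be attainable, and write $Y=Q_Y(X)$ with $X$ uniform. For $i\le k$, put $h_i(x)=\PP(i/N<U<(i+1)/N\mid X=x)$. Since $Q_\psi(U)\ge a_i$ on this event, the $h_i$ form an allocation. Hence $k\le k_N^+$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:rank}}

If $m$ is attainable, the model $(Y,Q_\psi(U),\sigma(U))$ has $\PP(O_+)\le1-m$. So $m\le1-s_+$.

Conversely, take a model with $\PP(O_+)=1-m<1$. Let $Q'$ be the quantile function of $\psi'$ given $O_+^c$. The corresponding cdf is at most $F_\psi/m$, so $Q'(u/m)\ge Q_\psi(u)$ for $u<m$. Let $K(a,\cdot)$ be the law of $Y'$ given $\psi'=a$ and $O_+^c$. As $O_+^c\in\I'$, we have $\int v(y-a)K(a,dy)\ge0$ for almost every $a$ under the law of $\psi'$ given $O_+^c$. Given $U=u$, draw $Y$ from $K(Q'(u/m),\cdot)$ if $u<m$, and from the law of $Y'$ given $O_+$ otherwise. Then $Y\sim F_Y$, and \eqref{eq:att} holds because $v$ is nondecreasing.

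Thus every level below $1-s_+$ is attainable. Condition \eqref{eq:att} says that $\E[q(U)v(Y-Q_\psi(U))]\ge0$ for all continuous $q\ge0$ with compact support in $(0,m)$. Since $\Pi$ is weakly compact, Lemma~\ref{lem:usc} shows that $1-s_+$ is attainable as well. \hfill$\square$

\subsection{Proof of Theorem \ref{th:main}}

Write $V=v(Y-Q_\psi(U))$ and $V_-=v_-(Y-Q_\psi(U))$. By Lemma~\ref{lem:rank} and its reflection, there are $\pi^+,\pi^-\in\Pi$ such that
\[
\E_{\pi^+}[V\mid U]\ge0\ \text{ on }\{U<1-s_+\},\qquad \E_{\pi^-}[V_-\mid U]\le0\ \text{ on }\{U>s_-\}.
\]
Let $\mathcal Q$ be the set of pairs $q=(q_1,q_2)$ of nonnegative continuous functions with compact supports in $(0,1-s_+)$ and $(s_-,1)$ respectively. Put
\[
\Phi(\pi,q)=\E_\pi[q_1(U)V-q_2(U)V_-].
\]
This is upper semicontinuous in $\pi$ by Lemma~\ref{lem:usc}. Since $V_-\le V$,
\begin{equation}\label{eq:split}
\Phi(\pi,q)\ge\E_\pi[(q_1-q_2)^+(U)\,V]-\E_\pi[(q_2-q_1)^+(U)\,V_-].
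\end{equation}

Fix $q$. Let $B=\{q_1>q_2\}$ and let $b$ be its Lebesgue measure. Restrict $\pi^+$ to $\{U\in B\}$ and, using (F1), move $Y$ upward onto the top part of $F_Y$ of mass $b$. Restrict $\pi^-$ to $\{U\notin B\}$ and move $Y$ downward onto the bottom part of mass $1-b$. The sum $\pi$ of the two resulting measures belongs to $\Pi$. As $v$ and $v_-$ are nondecreasing, the first expectation in \eqref{eq:split} is nonnegative and the second is nonpositive. Hence $\max_\pi\Phi(\pi,q)\ge0$ for every $q$.

By (F2), a single $\pi$ satisfies $\Phi(\pi,q)\ge0$ for all $q$. Taking $q_2=0$ and then $q_1=0$, we see that under $\pi$ the model $(Y,Q_\psi(U),\sigma(U))$ has $\PP(O_+)\le s_+$ and $\PP(O_-)\le s_-$. Both are equalities by the definition of $s_\pm$. Since $O_+$ and $O_-$ are disjoint in every model, the minimal non-rational share is $s_++s_-$, and (i) is equivalent to (ii). Lemmas \ref{lem:rank} and \ref{lem:groups} give \eqref{eq:sandwich}, which shows that (ii) is equivalent to (iii). \hfill$\square$

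\subsection{Proof of Proposition \ref{prop:closed}}

(i) If $1-s$ is attainable, \eqref{eq:trim} follows from Jensen's inequality. Conversely, assume \eqref{eq:trim} with $s<1$. Taking $y=Q_Y(t+s)$ gives
\[
\int_t^{1-s}Q_\psi\le\int_{t+s}^1Q_Y\qquad\text{for all }t\in(0,1-s).
\]
Fix such a $t$. By (F3), the beliefs with ranks in $(t,1-s)$ can be coupled with the outcomes with ranks in $(t+s,1)$ so that the conditional mean of the outcome is at least the belief. Couple the remaining mass arbitrarily, and let $\I'$ be generated by the belief and the indicator of the first block. Then $\PP(O_+)\le s+t$. Letting $t\to0$ gives $s_+\le s$.

(ii) With $g(y)=e^{\beta y}/\beta$, which is increasing, $v(y-a)$ is a positive multiple of $e^{-\beta a}(g(y)-g(a))$. So (i) applies to $g(\psi)$ and $g(Y)$.

(iii) Let $s$ be the stated supremum. Here $O_+^c=\{\PP(Y'\ge\psi'\mid\I')\ge1-\tau\}$. In any model, therefore, $\PP(Y\ge y)\ge(1-\tau)[\PP(\psi\ge y)-\PP(O_+)]$, whence $s_+\ge s$. Conversely, given $U=u<1-s$, assign with probability $1-\tau$ the outcome of rank $x(u)=1-(1-\tau)(1-s-u)$. This uses exactly the top part of $F_Y$ of mass $(1-\tau)(1-s)$; assign the rest arbitrarily. For $y=Q_\psi(u)$ we have $\PP(\psi\ge y)\ge1-u$, so $\PP(Y\ge y)\ge1-x(u)$. Hence $Q_Y(x(u))\ge Q_\psi(u)$ whenever $Q_Y$ is continuous at $x(u)$, and $1-s$ is attainable. \hfill$\square$

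\subsection{Proof of Theorem \ref{th:rec}}

\textbf{1. (i) implies (ii).} If the recursion completes $k$ steps, the deleted blocks form an allocation. Conversely, let $h_1,\dots,h_k$ be an allocation, $k\ge1$, and put $u(x)=v(Q_Y(x)-a_1)$. As $u$ is nondecreasing, its integral over the top block of length $1/N$ is at least $\int uh_1\ge0$. So $t=t_1$ exists. Let $W=(t,t+1/N)$. We show that groups $2,\dots,k$ have an allocation that vanishes on $W$. The argument can then be repeated with $G_1,G_2,\dots$ in place of $Q_Y$, and the recursion completes $k$ steps.

Let $\lambda$, $\lambda_L$ and $\lambda_R$ be the measures with densities $(1-h_1)\mathbf 1_W$, $h_1\mathbf 1_{(0,t)}$ and $h_1\mathbf 1_{(t+1/N,1)}$. Their masses satisfy $|\lambda|=|\lambda_L|+|\lambda_R|$, and we may assume $|\lambda|>0$. It suffices to find a Markov kernel $K$ that carries $\lambda$ to $\lambda_L+\lambda_R$ and satisfies
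\begin{equation}\label{eq:kernel}
\int w(x')K(x,dx')\ge w(x)\quad\text{for $\lambda$-a.e. }x
\end{equation}
for each function $w=v(Q_Y(\cdot)-a_i)$, $i\ge2$. Indeed, the holdings of groups $2,\dots,k$ inside $W$ sum to at most $\lambda$. The kernel moves them into the space vacated by group 1 without lowering the integrals in \eqref{eq:alloc}.

If $\lambda_L=0$, take $K(x,\cdot)=\lambda_R/|\lambda_R|$. Otherwise $t>0$. By the minimality of $t$, we then have $\int_Wu=0$ and $u<0$ on $(0,t)$. Also $u(x^*)\ge0$ for some $x^*\in W$, and
\begin{equation}\label{eq:gain}
\int u\,d(\lambda_L+\lambda_R)-\int u\,d\lambda=\int uh_1-\int_Wu\ge0 .
\end{equation}
Note that $Q_Y<a_1$ on $(0,t)$ and $Q_Y\ge a_1$ on $[x^*,1)$, and that \eqref{eq:three} is trivial if $a=b$ or if two of the $y_j$ coincide. Subscripts $L$ and $R$ will denote averages under the normalized measures $\lambda_L$ and $\lambda_R$.

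Suppose that $\lambda_R\ne0$. Then $u_L<0\le u_R$. For $x\in W$ let $\theta(x)=(u(x)-u_L)/(u_R-u_L)\in[0,1]$. Averaging \eqref{eq:three} over its first and third points gives
\[
(u_R-u(x))(w(x)-w_L)\le(u(x)-u_L)(w_R-w(x)),
\]
that is, $w(x)\le(1-\theta(x))w_L+\theta(x)w_R$. By \eqref{eq:gain}, $\int\theta\,d\lambda\le|\lambda_R|$. Choose $\theta'$ with $\theta\le\theta'\le1$ and $\int\theta'd\lambda=|\lambda_R|$. Since $w_L\le w_R$, the kernel
\[
K(x,\cdot)=(1-\theta'(x))\,\lambda_L/|\lambda_L|+\theta'(x)\,\lambda_R/|\lambda_R|
\]
has the required properties.

Suppose that $\lambda_R=0$. As $u\ge u_L$ on $W$, \eqref{eq:gain} forces $u(x)=u_L<0$, and thus $x<x^*$, for $\lambda$-a.e.\ $x$. Averaging \eqref{eq:three} over its first point, with third point $Q_Y(x^*)$, gives $(u(x^*)-u_L)(w(x)-w_L)\le0$. So $K(x,\cdot)=\lambda_L/|\lambda_L|$ satisfies \eqref{eq:kernel}.

\medskip\noindent\textbf{2. (ii) implies (i).} Suppose that \eqref{eq:three} fails. By right-continuity we may take $y_3>a$, so that $u_1<0<u_3$. Write $[y]$ for the unit mass at $y$. With $\theta=(u_2-u_1)/(u_3-u_1)$, the signed measure $\eta=(1-\theta)[y_1]+\theta[y_3]-[y_2]$ satisfies
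\[
\int v(y-a)\,d\eta=0,\qquad\int v(y-b)\,d\eta<0 .
\]
Let $\rho$ be the law with $\int v(y-a)d\rho=0$ supported on $\{y_1,y_2\}$ if $u_2\ge0$, and on $\{y_2,y_3\}$ otherwise. It charges $y_2$. Take $y_4>\max(y_3,b)$ and a law $\rho'$ on $\{y_1,y_2,y_4\}$ that charges $y_2$ and has $\int v(y-b)d\rho'=0$. For small $\eps>0$, both $\rho+\eps\eta$ and $\rho'+\eps\eta$ are probability measures.

Let $N=3$, $a_1=a$, $a_2=b$ and $F_Y=([y_1]+\rho+\rho'+\eps\eta)/3$. Giving the outcome laws $\rho+\eps\eta$ and $\rho'$ to the two groups shows that $k_3^+=2$. The recursion, however, gives $\rho$ to the first group. The highest remaining block then has law $\rho'+\eps\eta$, under which $v(y-b)$ has a negative mean. So the second step is not completed.

\medskip\noindent\textbf{3. The sufficient conditions.} If $\ell$ is log-concave, $a<b$ and $s\le t$, then $\ell(t-a)\ell(s-b)\le\ell(s-a)\ell(t-b)$, because the arguments on the left have the same sum as those on the right and are further apart. Integrating over $s\in(y_1,y_2)$ and $t\in(y_2,y_3)$ gives \eqref{eq:three}. For a lin-lin loss, a positive left side in \eqref{eq:three} would require $b\le y_2<a$. Both classes are invariant under reflection. \hfill$\square$

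\subsection{Proof of Theorem \ref{th:dich}}

\textbf{(i)} There are at most $2n$ nonnegativity constraints. Under quadratic loss, the two sides of the inequality in \eqref{eq:dgm} are piecewise linear in $y$, so it suffices to impose it for $y\in A\cup S$. The linex case follows by transforming the variables. Under lin-lin loss it suffices to take $y\in A$ in Proposition~\ref{prop:closed}(iii), and likewise after reflection. Each case uses at most $2n$ further inequalities.

\medskip\noindent\textbf{(ii)} We first show that certain configurations of points produce many facets. We then construct such configurations for every other loss, or for its reflection, which has the same $M_L$.

\medskip\noindent\textbf{1. Chains produce facets.} Given $y_*\in\R$, write
\[
w_a(y)=v(y-a)-v(y_*-a).
\]
A \emph{chain of length $r$} consists of real numbers $y_*$, $a_0,\dots,a_r$, $y_0,\dots,y_r$ and $z_1,\dots,z_r$, with $y_*<a_k<y_k$ and $y_*<z_k$, that satisfy the following conditions. Put $w_k=w_{a_k}$ and $S_k=\{y_*,y_0,z_1,y_1,\dots,z_k,y_k\}$. For all $0\le j<k\le r$, we require $w_j(z_k)>0$, $w_k(z_k)>0$ and
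\begin{equation}\label{eq:chain}
\frac{w_k(x)}{w_k(z_k)}\le\frac{w_j(x)}{w_j(z_k)}\quad(x\in S_{k-1}),\qquad\qquad\frac{w_k(y_k)}{w_k(z_k)}>\frac{w_j(y_k)}{w_j(z_k)} .
\end{equation}
The first condition is trivial at $x=y_*$. Where $w_j$ is positive, \eqref{eq:chain} says that the ratio $w_k/w_j$ is at least as large at $z_k$ as at all earlier points, and strictly larger at $y_k$ than at $z_k$.

We claim that a chain of length $r\ge1$ gives at least $2^r$ facets for $A=\{a_0,\dots,a_r\}$ and $S=S_r$. As $|S|\le2r+2$, chains of all lengths will then prove (ii).

For $a\in A$, let $R_a$ be the nonempty polytope of laws $\rho$ on $S$ with $\int v_-(y-a)d\rho\le0\le\int v(y-a)d\rho$. Conditioning on the belief shows that the polytope $\mathcal P$ of pairs $(\mu,\nu)$ satisfying $\mathrm H_0(L)$ is the convex hull of the pairs $([a],\rho)$, $\rho\in R_a$. Fix a set $T$ with $0\in T\subset\{0,\dots,r\}$. Put $q_0=1$ and define $q_k>0$ recursively, for $k\in T\setminus\{0\}$, by
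\[
q_kw_k(z_k)=\max_{j\in T,\,j<k}q_jw_j(z_k).
\]
Let $j(k)$ attain this maximum. Define $p=\max_{k\in T}q_kw_k$ on $S$ and $f(a)=\min_{\rho\in R_a}\int p\,d\rho$ on $A$. Then
\begin{equation}\label{eq:facet}
\int f\,d\mu\le\int p\,d\nu\qquad\text{on }\mathcal P .
\end{equation}
By the first part of \eqref{eq:chain}, $q_kw_k\le q_{j(k)}w_{j(k)}$ on $S_{k-1}$. Hence on $S_k$ the maximum defining $p$ can be restricted to indices at most $k$. By the second part, $q_kw_k(y_k)>q_jw_j(y_k)$ for $j<k$ in $T$. Two consequences follow.

First, different sets $T$ give different functions $p$: compare them at $y_k$, where $k$ is the first index at which the sets differ. All of them have $p(y_*)=0$ and $p(y_0)=w_0(y_0)>0$. Second, for $k\in T$ the set $C_k=\{x\in S:p(x)=q_kw_k(x)\}$ contains $y_*$ and $y_k$, and $z_k\in C_k\cap C_{j(k)}$ if $k\ge1$.

Let $(f',p')$ satisfy $\int f'd\mu=\int p'd\nu$ on the face of $\mathcal P$ where \eqref{eq:facet} is tight. Subtracting a common constant, assume that $p'(y_*)=0$. Let $k\in T$. For $\rho\in R_{a_k}$ we have $\int p\,d\rho\ge-q_kv(y_*-a_k)$, with equality if $\rho$ is supported on $C_k$ and $\int v(y-a_k)d\rho=0$. For all such $\rho$, therefore, $([a_k],\rho)$ lies in the face. One such $\rho$ has full support in $C_k$, since $v(y_*-a_k)<0<v(y_k-a_k)$. It follows that $p'-f'(a_k)$ is a multiple of $v(\cdot-a_k)$ on $C_k$, so that $p'=c_kp$ on $C_k$ for some $c_k$. Evaluating at $z_k$, where $p>0$, gives $c_k=c_{j(k)}$. Hence $p'=c_0p$ on $S=\bigcup_kC_k$. Using a minimizer in the definition of each $f(a)$, we also get $f'=c_0f$.

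Each of these faces thus has codimension one in the affine space $\{|\mu|=|\nu|=1\}$, and their affine hulls are distinct. As there are at least two of them, $\mathcal P$ has full dimension in that space. The $2^r$ faces are therefore distinct facets.

\medskip\noindent\textbf{2. Construction of chains.} Suppose that $L$ is not quadratic, linex or lin-lin.

\smallskip\noindent\emph{Case 1: $v$ is constant near $+\infty$ and near $-\infty$.} As $L$ is not lin-lin, there is $t$ with $v(-\infty)<v(t)<v(+\infty)$. Take $c>|t|$ such that $v$ is constant on $(-\infty,-c]$ and on $[c,\infty)$. Put $y_*=-c$, $a_k=2kc$, $z_k=a_k+t$ and $y_k=a_k+c$. Then $w_k=0$ on $S_{k-1}$ and $0<w_k(z_k)<w_k(y_k)$, while $w_j(z_k)=w_j(y_k)>0$ for $j<k$. This is a chain.

\smallskip\noindent\emph{Case 2: $v$ is constant on $[c,\infty)$ for some $c>0$, but not near $-\infty$.} Put $y_0=0$, $a_k=y_k-c$ and $z_k=y_{k-1}$, choosing $y_k$ so low that $v(y_k-a_j)<v(z_k-a_j)$ for all $j<k$. Finally choose $y_*<a_r$ so low that every $w_j(y_r)$ is positive. The function $w_k$ is constant on $[y_k,\infty)$, and the points of $S_{k-1}$ other than $y_*$ are at least $z_k$. So \eqref{eq:chain} holds.

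\smallskip By reflection, we assume from now on that $v$ is not constant near either end of the line.

\smallskip\noindent\emph{Case 3: $v$ has infinitely many jumps in $(0,\infty)$.} For a jump point $d>0$ and $y_*<0$, let
\[
\gamma(d)=\frac{v(d)-v(y_*)}{v_-(d)-v(y_*)}>1,\qquad\text{so that}\qquad\frac1{\gamma(d)-1}=\frac{v_-(d)-v(y_*)}{v(d)-v_-(d)} .
\]
The values of $\gamma(d)$ for two different values of $v(y_*)$ determine $v_-(d)$, and hence $d$. We can thus fix $y_*$ so that $\gamma$ takes infinitely many values. Choose positive jump points with $\gamma(d_1)<\gamma(e_1)<\dots<\gamma(d_r)<\gamma(e_r)$. Put $a_k=-k\eps$, $y_0=1$, and, for $k\ge1$, $z_k=d_k+a_k$ and $y_k=e_k+a_k$. Let $j<k$ and $1\le i\le k$. As $\eps\downarrow0$, the ratio $w_k/w_j$ tends to $\gamma(d_i)$ at $z_i$ and to $\gamma(e_i)$ at $y_i$ if $i>j$. It tends to 1 at these points if $i\le j$, and also at $y_0$. So we have a chain for small $\eps$.

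\smallskip\noindent\emph{Case 4: the singular continuous part $\sigma$ of $dv$ charges $(0,\infty)$.} Fix a continuity point $y_*<0$ of $v$. We prove the following by induction on $r$. For every open interval $J$ with $\inf J>0$ and $\sigma(J)>0$, and every $0<\eps<\min(\inf J,|y_*|)$, there is a chain of length $r$ with all $a_k\in(-\eps,\eps)$ and all $y_k,z_k\in J$. Note that $w_a>0$ on $J$ for $|a|<\eps$. The case $r=0$ is trivial.

By (F4) and Fubini's theorem, there is $b\in(-\eps,\eps)$ such that $v$ has a finite derivative at $x-b$ for $\sigma$-a.e.\ $x$. Let $E$ be the set of such $x\in J\cap\operatorname{supp}\sigma$ at which, in addition, $v$ is continuous and has derivative $+\infty$. By (F4), $\sigma(E)>0$, so $E$ is uncountable. The ratio $w_b/w_0$, where $w_0$ now refers to $a=0$, has derivative $-\infty$ at each point of $E$. Its level sets in $E$ are therefore discrete, hence countable, and it takes three increasing values at some points $x,z,y\in E$. By continuity, there are $\eps'\in(0,\eps)$ and an open interval $J'$ with $x\in J'\subset J$ such that
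\[
\frac{w_b(x')}{w_a(x')}<\frac{w_b(z)}{w_a(z)}<\frac{w_b(y)}{w_a(y)}\qquad\text{for all }|a|<\eps',\ x'\in J' .
\]
As $\sigma(J')>0$, there is a chain of length $r-1$ for $(J',\eps')$. Appending $(a_r,z_r,y_r)=(b,z,y)$ completes the induction.

\smallskip By reflection, it remains to treat functions $v$ with finitely many jumps and no singular continuous part. Since $v$ is not constant near either end, the set $E=\{s:0<v'(s)<\infty\}$ has positive Lebesgue measure in each of the two half-lines. For $D>0$ define
\[
\kappa_D(s)=\frac{v'(s)}{v(s)-v(s-D)},\qquad s\in E\cap(0,D).
\]

\noindent\emph{Case 5: some $\kappa_D$ takes infinitely many values.} Choose $s_0,\dots,s_r$ with $\kappa_D(s_0)<\dots<\kappa_D(s_r)$. Put $y_*=0$, $a_k=D-s_k$, $y_k=D+k\eps$ and $z_k=y_{k-1}$. The derivative of $\ln w_k$ at $D$ is $\kappa_D(s_k)$. Hence, for small $\eps$ and all $j<k$, the ratio $w_k/w_j$ is strictly increasing along $y_0,\dots,y_r$. This is a chain.

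\smallskip\noindent\emph{Case 6: every $\kappa_D$ takes finitely many values, for $L$ and for its reflection.} We first show that there are constants $\alpha_0$ and $\beta$ such that
\begin{equation}\label{eq:ode}
v'=\alpha_0+\beta v\quad\text{wherever $v$ is differentiable on }\R\setminus\{0\}.
\end{equation}
The graph of $v'$ over $E\cap(0,\infty)$ is uncountable, so it has a non-isolated point. That is, there are $s\in E\cap(0,\infty)$ and nonzero $h_i\to0$ with $s+h_i\in E$ and $v'(s+h_i)\to v'(s)$. Let $v$ be differentiable at $t<0$, and put $D=s-t$. Then $\kappa_D(s+h_i)\to\kappa_D(s)$, so the two are equal for large $i$:
\[
\frac{v(s+h_i)-v(t+h_i)}{v(s)-v(t)}=\frac{v'(s+h_i)}{v'(s)} .
\]
Subtract 1, divide by $h_i$ and let $i\to\infty$. This shows that $(v'(s)-v'(t))/(v(s)-v(t))$ does not depend on $t$. All the points $(v(t),v'(t))$ with $t<0$ thus lie on one non-vertical line through $(v(s),v'(s))$. By reflection, all such points with positive argument lie on one line through $(v(t_0),v'(t_0))$, for some $t_0<0$. The two lines share two distinct points, which proves \eqref{eq:ode}.

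If $v$ had no jump, it would be locally absolutely continuous with $v(0)=0$, and \eqref{eq:ode} would make $L$ quadratic or linex. So $v$ jumps at some $d$, and by reflection we may take $d\ge0$. Fix a negative $y_*\in E$. Then $\alpha_0+\beta v(y_*)>0$ and
\[
0<w^-:=v_-(d)-v(y_*)<w^+:=v(d)-v(y_*).
\]
Put $a_k=-3k\eps$, $y_k=d+a_k+\eps$ and $z_k=d+a_k+2\eps$. Let $j<k$ and $J=(d+a_k,d+a_j)$. For small $\eps$, the functions $w_k$ and $w_j$ are absolutely continuous on $J$, and uniformly close there to $w^+$ and $w^-$ respectively. By \eqref{eq:ode},
\[
(\ln w_a)'(y)=\beta+\frac{\alpha_0+\beta v(y_*-a)}{w_a(y)}\quad\text{a.e. on $J$, for }a\in\{a_j,a_k\}.
\]
So $w_k/w_j$ is strictly decreasing on $J$ and close there to $w^+/w^->1$. The points $y_k<z_k$ lie in $J$. Each point of $S_{k-1}\setminus\{y_*\}$ lies either in $J$, to the right of $z_k$, or in $(d+a_j,d+\eps]$, where the ratio is close to 1. This is a chain for small $\eps$, and all cases are covered. \hfill$\square$

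\subsection{Proof of Theorem \ref{th:test}}

When $v$ is bounded, Lemma~\ref{lem:usc} (for the $Y_r$), Lemma~\ref{lem:groups} and Step 1 of the proof of Theorem~\ref{th:rec} remain valid for outcomes that may equal $+\infty$. The proofs are the same, since \eqref{eq:three} passes to the limit. We may thus apply them to the sample pair $(\overline Q,\widehat Q_\psi)$.

(i) By (F5), with probability at least $1-\alpha$ the two empirical cdfs are within $\delta_n$ and $\delta_N$ of the true ones. On this event $\overline Q\ge Q_Y$, and $\widehat Q_\psi(u-\delta_N)\le Q_\psi(u)$ for $u>\delta_N$. Let $m=1-s_+$. If $m\le\delta_N$, then $\widehat s_+\le s_+$ trivially. Otherwise take $(U,Y)$ satisfying \eqref{eq:att}, and write $Y=Q_Y(X)$ with $X$ uniform. The pair $((U-\delta_N)\bmod1,\ \overline Q(X))$ shows that $m-\delta_N$ is attainable for the sample pair. By Lemma~\ref{lem:groups}, $m-\delta_N<(\widehat k+2)/N$, so $\widehat s_+\le s_+$. By reflection, $\widehat s_-\le s_-$ on the same event.

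(ii) Almost surely, $\overline Q$ and $\widehat Q_\psi$ converge to $Q_Y$ and $Q_\psi$ at continuity points. Fix such a realization, and a subsequence along which $\widehat k/N\to m'$. By Lemma~\ref{lem:groups}, $\widehat k/N$ is attainable for the sample pair. Along a further subsequence, the corresponding joint laws converge weakly to some $\pi\in\Pi$. By Lemma~\ref{lem:usc}, $\E_\pi[q(U)v(Y-Q_\psi(U))]\ge0$ for every continuous $q\ge0$ with compact support in $(0,m')$. So $m'$ is attainable, and $m'\le1-s_+$ by Lemma~\ref{lem:rank}. Hence $\liminf\widehat s_+\ge s_+$, and reflection gives the result for $\widehat s_-$. \hfill$\square$

\end{document}
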